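\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,appendix}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\title{When Is Random Non-Expected Utility Unique?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Lin2026} proves that random choice identifies the distribution of disappointment aversion preferences, and asks which features of a model are responsible for identification. We strengthen the theorem and give an answer to the question. First, with four or more prizes, identification survives when each decision maker also has an arbitrary continuous, strictly increasing probability weighting function. In particular, random rank-dependent utility is nonparametrically identified. With three prizes we obtain this for analytic weighting functions, outside one knife-edge case. Second, we give a necessary and sufficient condition for local identification, valid at generic parameters of every semialgebraic model of risk preferences: over some range of utility levels, each indifference set must leave at most one parameter free, and together they must leave none. It follows that no identified semialgebraic model of betweenness preferences has more parameters than disappointment aversion.
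\end{abstract}

\noindent{\bf Keywords:} random choice, identification, disappointment aversion, rank-dependent utility, betweenness

\section{Introduction}
An analyst who sees how often each lottery is chosen from each menu would like to infer how risk preferences are distributed in the population. She can do so if everyone maximizes expected utility \citep{GP2006}. \citet{Lin2026} shows that she can still do so under the disappointment aversion model of \citet{Gul1991}. He also shows that she cannot under betweenness \citep{Dekel1986}, and that under weighted expected utility \citep{Chew1983} she can with three prizes but not with four. Both of his positive results concern models with one parameter more than expected utility. What separates the positive cases from the negative ones is left open.

Our first result extends the disappointment aversion theorem to an infinite-dimensional class. Each decision maker distorts probabilities by a weighting function, as in \citet{Quiggin1982}, and evaluates the distorted lottery as in \citet{Gul1991}. The utility index, the disappointment coefficient and the weighting function are all random, with unrestricted dependence. With at least four prizes, their joint distribution is identified. Thus aggregate choice separates heterogeneity in disappointment from heterogeneity in probability weighting. Rank-dependent utility is a special case. With three prizes our result is partial, although it still contains Lin's theorem.

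Our second result is a criterion. It covers every model whose utility function can be described by finitely many polynomial equations and inequalities in probabilities and parameters, whether or not it satisfies betweenness. Suppose that one indifference set of a decision maker is known, and count the parameters that remain free. At generic parameter values, the distribution of preferences is locally identified if and only if, over some interval of utility levels, this count is at most one and the indifference sets together pin the parameters down. The count is zero for expected utility and one for disappointment aversion. For weighted expected utility it is the number of prizes minus two, which explains the break between three and four prizes.

The two results show in which direction disappointment aversion can be enlarged. Within semialgebraic betweenness models, a single further parameter destroys identification. Outside betweenness a whole function can be added, because a curved indifference set carries more information than a hyperplane.

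After a review of related work, Section 2 sets up the model and Section 3 states the results. The longer proofs are in the appendix.

\paragraph{Literature Review}
\ \par
With finitely many alternatives, random utility is not identified in general \citep{Fishburn1998}. Choice data reveal exactly the distribution of the contour set of each alternative \citep{Falmagne1978}, and \citet{Fiorini2004} represents these distributions as a flow on a graph. \citet{Turansick2022} uses the flow to characterize uniqueness, and \citet{CT2025} bound the size of an identified model. Lemma \ref{lem:contour} below is the counterpart of Falmagne's observation, and our proof of non-identification uses a continuous version of Fiorini's flow.

For choice under risk, the closest work is \citet{Lin2026} and its predecessor \citet{Lin2020}. We borrow from \citet{Lin2026} the use of lotteries over two adjacent prizes, the change of variables that makes their indifference sets depend affinely on the parameters, and the ensuing Laplace-transform argument. \citet{KA2021} characterize and test random rank-dependent utility on finite datasets; their subject is rationalizability rather than uniqueness. \citet{Lu2021} identifies a random utility model with ambiguity aversion.

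Several of our tools have precedents elsewhere. Propositions \ref{prop:menus} and \ref{prop:trans} adapt the two halves of the sharp Cram\'er--Wold theorem \citep{CFR2007}. Lin's counterexample for weighted expected utility uses an explicit differential operator that annihilates the data. \citet{LBRH2026} study this mechanism in mixture models, and deduce the existence of such operators from dimension mismatches. Our operator also comes from counting dimensions, applied to the flow of contour sets. Lemma \ref{lem:turn} is a local uniqueness theorem for analytic Radon transforms, of the kind proved microlocally by \citet{BQ1987} and \citet{MST2023}. We give a direct proof, related in spirit to the method of \citet{ABK1998}.

\section{The Model}
We use the framework of \citet{Lin2026}. The set $X$ consists of prizes $x_0<\cdots<x_N$, with $N\geq2$, and $\Delta$ is the simplex of lotteries over $X$. For $p\in\Delta$, let $p_n$ be the probability of $x_n$ and let $P_n=\sum_{m\geq n}p_m$; define $Q_n$ from $q$ in the same way. A menu is a nonempty finite subset of $\Delta$.

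All preferences are continuous and strictly increasing in first-order stochastic dominance. Write $\ell_v=vx_N+(1-v)x_0$. Each preference has a unique representation $V:\Delta\to[0,1]$ with $V(\ell_v)=v$ for all $v$, which we call \emph{normalized}. A \emph{random preference} is a countably additive probability $\pi$ on a class of preferences, with the $\sigma$-algebra generated by the events $\{p\succsim q\}$.

\begin{definition}
The random choice correspondence (RCC) rationalized by $\pi$ assigns to each menu $D$ and each $A\subseteq D$ the probability $\rho(A,D)$ that $A$ is the set of best lotteries in $D$. A class of preferences is \emph{identified} if distinct random preferences on it rationalize distinct RCCs.
\end{definition}

The lower contour set of $p$ is $L_p=\{q:p\succsim q\}$. Its undominated elements form the indifference set of $p$, and it consists of the lotteries weakly dominated by one of them. So the two sets carry the same information. We regard $L_p$ as a point of the compact space $\mathcal K$ of nonempty compact subsets of $\Delta$, with the Hausdorff metric. The set $\{V\leq v\}$ depends continuously on $v$ and on $V$ in the uniform norm. Indeed, the correspondence has closed graph, and any $q\neq x_0$ becomes strictly worse when moved slightly toward $x_0$.

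An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \citep[Section 15.A]{Kechris1995}. We use this without comment, in particular to pass between distributions of preferences and of parameters.

\paragraph{Disappointment aversion with probability weighting}
\ \par
Let $0=u_0<\cdots<u_N=1$ and $\beta>-1$. Put $\psi(z)=z$ for $z\geq0$ and $\psi(z)=(1+\beta)z$ for $z<0$. A \emph{weighting function} is an increasing homeomorphism $g$ of $[0,1]$.

\begin{definition}
The rank-dependent disappointment aversion (RDDA) preference with parameters $(u,\beta,g)$ is represented by the unique solution $U(p)$ of
\[
\sum_{n=0}^N\bigl[g(P_n)-g(P_{n+1})\bigr]\,\psi\bigl(u_n-U(p)\bigr)=0,\qquad\text{where }P_{N+1}=0.
\]
\end{definition}

Disappointment aversion (DA) is the case $g(t)=t$. Rank-dependent utility is the case $\beta=0$.

\paragraph{Semialgebraic models}
\ \par
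A set is semialgebraic if it is a finite union of sets defined by finitely many polynomial equations and inequalities. A map is semialgebraic if its graph is.

\begin{definition}
A \emph{semialgebraic model} with $d$ parameters is a family of distinct preferences, indexed by a nonempty open semialgebraic set $\Theta\subseteq\R^d$, whose normalized representation $V(p|\theta)$ is continuous and semialgebraic on $\Delta\times\Theta$. It is \emph{locally identified} at $\theta$ if the preferences indexed by some neighborhood of $\theta$ form an identified class.
\end{definition}

Implicit and piecewise definitions are allowed, and normalizing a continuous semialgebraic representation preserves both properties. Examples are expected utility ($d=N-1$), DA ($d=N$) and weighted expected utility ($d=2N-2$). For $v\in[0,1]$, let
\[
L(v,\theta)=\{q:V(q|\theta)\leq v\},\qquad F(v,\theta)=\{\theta'\in\Theta:L(v,\theta')=L(v,\theta)\}.
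\]
Let $k(v,\theta)$ be the local dimension at $\theta$ of the semialgebraic set $F(v,\theta)$. This is the number of parameters left free by the indifference set at level $v$.

\section{The Results}
Our point of departure is the main theorem of \citet{Lin2026}.

\begin{thm}[Lin]\label{thm:Lin}
The class of DA preferences is identified.
\end{thm}

Its proof recovers the distribution of the indifference hyperplane through a given lottery. The following lemma plays that role when indifference sets are curved.

\begin{lem}\label{lem:contour}
Two random preferences rationalize the same RCC if and only if, for every $p\in\Delta$, they induce the same distribution of $L_p$.
\end{lem}
\begin{proof}
For finite $D$, the probability that $D\subseteq L_p$ is $\sum_{A\ni p}\rho(A,D\cup\{p\})$. Hence $\rho$ determines the joint distribution of the indicators $\mathbf 1\{q\in L_p\}$, with $q$ in a countable dense set $S\subseteq\Delta$. If $p\neq x_0$, the lotteries strictly worse than $p$ form a relatively open subset of $\Delta$ that is dense in $L_p$. So $L_p$ is the closure of $L_p\cap S$, and its distribution is determined. Also $L_{x_0}=\{x_0\}$.

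Conversely, let $p\in A\subseteq D$. Then $A$ is the set of best lotteries in $D$ exactly when $D\subseteq L_p$ and $A$ consists of the elements of $D$ that are undominated in $L_p$. This is a Borel condition on $L_p$.
\end{proof}

We can now state our first main result.

\begin{thm}\label{thm:RDDA}
If $|X|\geq4$, the class of RDDA preferences is identified. That is, an RCC is rationalized by at most one joint distribution of $(u,\beta,g)$.
\end{thm}
\begin{proof}[Sketch of Proof]
The indifference set of $ax_2+(1-a)x_1$ has an equation $\sum_nc_ng(Q_n)=\text{constant}$. With four prizes, two such descriptions of one set lead to Cauchy's functional equation. For this particular lottery, the ranges of $Q_1,Q_2,Q_3$ on the set overlap and cover $(0,1)$. So a single indifference set reveals all of $g$, and we may condition on $g$. The conditional problem yields to Lin's Laplace-transform argument. See the appendix.
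\end{proof}

With three prizes, one indifference curve does not determine a general weighting function. Call $g$ \emph{regular} if it is real-analytic with positive derivative on $(0,1)$.

\begin{prop}\label{prop:three}
Let $|X|=3$. Two random RDDA preferences with regular weighting functions that rationalize the same RCC coincide outside the set $\{u_1=\frac12,\ \beta=0\}$.
\end{prop}

The exceptional set contains just one DA preference, whose probability is then determined as a residual. So Theorem \ref{thm:RDDA} and Proposition \ref{prop:three} together imply Theorem \ref{thm:Lin}.

Binary menus suffice for Theorem \ref{thm:Lin}, whereas Theorem \ref{thm:RDDA} uses menus of all sizes. This cannot be avoided.

\begin{prop}\label{prop:menus}
For every $X$ and every $m$, there are two distinct random rank-dependent utility preferences whose RCCs agree on all menus with at most $m$ lotteries.
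\end{prop}
\begin{proof}
Fix $u$, set $\beta=0$, and take $d>m(N+1)$. For $\theta$ in a small ball around $0\in\R^d$, let $g_\theta(t)=t+\sum_{i=1}^d\theta_it^i(1-t)$. These are regular weighting functions, and they give distinct preferences (Appendices \ref{app:RDDA} and \ref{app:three}). Utility has the form $U_0(p)+\theta\cdot\kappa(p)$, with $\kappa$ polynomial. Thus choice from $\{p^1,\dots,p^m\}$ depends only on $(\theta\cdot\kappa(p^j))_{j\leq m}$.

The vectors $\sum_jr_j\kappa(p^j)$, with $r\in\R^m$, form a cone $C$ parameterized polynomially by $m(N+1)<d$ variables. So a nonzero homogeneous real polynomial $R$ vanishes on $C$. Let $h=R(\partial_\theta)\Psi$, where $\Psi\neq0$ is real, smooth and compactly supported in the ball. The Fourier transform of $h$ is not identically zero, but it vanishes on $C$. Hence the image of $h\,d\theta$ under $\theta\mapsto(\theta\cdot\kappa(p^j))_{j\leq m}$ is always zero. The positive and negative parts of $h$, normalized, are the required densities.
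\end{proof}

We turn to the question of what makes a model identified.

\begin{definition}
A semialgebraic model satisfies the \emph{one-parameter condition} at $\theta$ if there is a nonempty open interval $J\subseteq(0,1)$ such that
\begin{enumerate}
\item[(a)] $k(v,\theta)\leq1$ for every $v\in J$, and
\item[(b)] $\theta$ is an isolated point of $\bigcap_{v\in J}F(v,\theta)$.
\end{enumerate}
\end{definition}

The condition refers only to the deterministic model. Our second main result is that it decides local identification of the random one.

\begin{thm}\label{thm:criterion}
Every semialgebraic model has an open dense set $\Theta_0\subseteq\Theta$ such that, for $\theta\in\Theta_0$, the model is locally identified at $\theta$ if and only if it satisfies the one-parameter condition at $\theta$. If the condition fails at $\theta\in\Theta_0$, every neighborhood of $\theta$ carries two mutually singular distributions, with continuous densities, that rationalize the same RCC.
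\end{thm}
\begin{proof}[Sketch of Proof]
If $k=1$, the data at level $v$ give the integrals of the unknown distribution along a family of curves in $\Theta$. By (b), the curves turn as $v$ changes, either smoothly or at a kink. In both cases these integrals determine the distribution locally.

Suppose instead that $k\geq2$ at all levels. A preference is a path through the space of contour sets, which then has dimension at most $d-1$. The RCC depends only on the average flow along these paths. By algebraicity, the Taylor polynomials of degree $m$ in $\theta$ of all linear statistics of the flow span a space of dimension $O(m^{d-1})$. There are $\binom{m+d}{d}$ derivatives of order at most $m$. So some differential operator annihilates every statistic, and its adjoint produces an unobservable perturbation. The appendix gives the details and treats the mixed cases.
\end{proof}

For DA, equation \eqref{eq:ratios} in the appendix shows that at levels between those of $x_1$ and $x_2$ the sets $F(v,\theta)$ are, in suitable coordinates, line segments whose direction changes with $v$. So the condition holds. For weighted expected utility, the indifference set at level $v$ reveals $b+vb'$, where $(b,b')\in\R^{N-1}\times\R^{N-1}$ is the parameter \citep{Lin2026}. So $k=N-1$, and the condition holds exactly when $|X|=3$. The failure with more prizes is an instance of a general bound.

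\begin{cor}\label{cor:dim}
A semialgebraic model of betweenness preferences with more than $N$ parameters is not locally identified at any point. The bound is sharp, since DA has $N$ parameters and is identified.
\end{cor}
\begin{proof}
For $0<v<1$, the indifference set at level $v$ is a hyperplane section through $\ell_v$. It is described by $N-1$ semialgebraic functions of $(v,\theta)$. Outside a semialgebraic set of lower dimension, these are smooth and their $\theta$-derivative has locally constant rank, so that $k\geq d-(N-1)\geq2$. Thus (a) fails on an open dense subset of $\Theta$. By Theorem \ref{thm:criterion}, local identification fails on a dense set. The set where it holds is open, and hence empty.
\end{proof}

The corollary applies, for instance, to semialgebraic specifications of generalized \citep{RZ2010} or level-dependent \citep{Ozbek2026} disappointment aversion that have more than $N$ non-redundant parameters. \citet{Lin2026} doubts that the number of parameters is decisive for identification. Within semialgebraic betweenness models it does impose a sharp limit. Without the algebraic assumption, however, both Corollary \ref{cor:dim} and Theorem \ref{thm:criterion} fail.

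\begin{prop}\label{prop:trans}
For every $X$ and every $d$, there is an identified real-analytic family of betweenness preferences with $d$ parameters in which every indifference set at a level in $(0,1)$ leaves $d-1$ parameters free.
\end{prop}
\begin{proof}
Take $r_1,\dots,r_d\in\R$ linearly independent over $\mathbb Q$. Let $u(x_n,v)=n/N$ for $n\neq1$, and $u(x_1,v)=1/N+\sum_i\theta_ie^{r_iv}$. For $\theta$ in a small ball, $u$ is strictly increasing in the prize and $|\partial_vu|<1$. So $\sum_nu(x_n,v)p_n=v$ defines a monotone betweenness preference. Knowing its indifference set at level $v$ amounts to knowing $\sum_i\theta_ie^{r_iv}$. By Lemma \ref{lem:contour}, the RCC determines
\[
\E\Bigl[\Bigl(\sum_i\theta_ie^{r_iv}\Bigr)^m\Bigr]=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,\E[\theta^\alpha]\,e^{(\alpha\cdot r)v}
\]
for all $m$ and all $v\in(0,1)$. The exponents $\alpha\cdot r$ are distinct, so every moment of $\theta$ is determined. Since $\theta$ is bounded, so is its distribution.
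\end{proof}

\section{Concluding Remarks}
Random choice reveals the distribution of one indifference set at a time. Identification therefore depends on how much of a preference a single indifference set conceals. In semialgebraic models, one concealed parameter can be recovered by varying the utility level, and two cannot. RDDA follows the same pattern although it is infinite-dimensional: with four prizes, a suitable indifference set conceals only one number.

Two limits of the analysis should be noted. First, we do not know whether random RDDA, or even random rank-dependent utility, is identified with three prizes and unrestricted weighting functions. The knife-edge case of Proposition \ref{prop:three} is also unresolved. Second, the positive half of Theorem \ref{thm:criterion} is local. The betweenness counterexample of \citet{Lin2026} involves four separate preferences, and no condition on small neighborhoods can exclude such a configuration. Global identification needs a further argument, such as that of Theorem \ref{thm:RDDA}.

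\appendix
\appendixpage
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:RDDA}}\label{app:RDDA}
Let $\lambda=1+\beta$ and $\delta_n=u_n-u_{n-1}$. Fix $a\in(0,1)$, and put $p=ax_2+(1-a)x_1$ and $b=g(a)$. The value $U=U(p)$ lies in $(u_1,u_2)$ and solves $b(u_2-U)=(1-b)\lambda(U-u_1)$. The left side of the equation defining utility is strictly decreasing in the utility value. Summation by parts therefore gives
\begin{equation}\label{eq:contour}
L_p=\Bigl\{q:\sum_{n=1}^Nc_ng(Q_n)\leq c_1+c_2g(a)\Bigr\},
\end{equation}
where $c_n=\psi(u_n-U)-\psi(u_{n-1}-U)$. Explicitly,
\[
c_1=\lambda\delta_1,\qquad c_2=\frac{\lambda\delta_2}{b+(1-b)\lambda},\qquad c_n=\delta_n\quad(n\geq3).
\]
Define $A=\delta_1/\delta_2$, $B=\lambda\delta_1/\delta_2$, and $Z_n=\delta_n/(\lambda\delta_1)$ for $n\geq3$. Then
\begin{equation}\label{eq:ratios}
\frac{c_1}{c_2}=g(a)A+(1-g(a))B,\qquad\frac{c_n}{c_1}=Z_n\quad(n\geq3).
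\end{equation}
The vector $(A,B,Z)$ determines $(u,\beta)$, because $\lambda=B/A$, $\delta_2=\delta_1/A$, $\delta_n=\lambda\delta_1Z_n$ and $\sum_n\delta_n=1$. So far, everything also holds for $N=2$.

\paragraph{Step 1: the set \eqref{eq:contour} determines $g$ and the ratios of the $c_n$.}
Suppose that a weighting function $\tilde g$ and a positive vector $\tilde c$ give the same set. They then give the same undominated elements, which are the points of equality. Let $\varphi=\tilde g\circ g^{-1}$. Restricting attention to lotteries over $x_0,\dots,x_3$, we see that $\sum_{n=1}^3\tilde c_n\varphi(y_n)$ is constant on
\[
\Pi=\{y\in\R^3:1>y_1>y_2>y_3>0,\ c_1y_1+c_2y_2+c_3y_3=c_1+c_2b\}.
\]
Fix $y\in\Pi$ and put $\varphi_n(z)=\tilde c_n[\varphi(y_n+z/c_n)-\varphi(y_n)]$. For small $z,z'$,
\[
\varphi_1(z)+\varphi_2(z')+\varphi_3(-z-z')=0.
\]
Setting each variable to zero in turn gives $\varphi_1(z)=\varphi_2(z)=-\varphi_3(-z)$. So $\varphi_1$ is continuous and additive near zero, and hence linear there. Thus $\varphi$ is affine near each of $y_1,y_2,y_3$.

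The set $\Pi$ is nonempty and convex. Its closure contains $(1,b,0)$, $(1,r,r)$, $(m,m,m)$ and $(s,s,0)$, where
\[
r=\frac{c_2b}{c_2+c_3}\ <\ m=\frac{c_1+c_2b}{c_1+c_2+c_3}\ <\ s=\frac{c_1+c_2b}{c_1+c_2}.
\]
The ranges of $y_1,y_2,y_3$ on $\Pi$ therefore contain $(m,1)$, $(r,s)$ and $(0,m)$, respectively. These intervals cover $(0,1)$. So $\varphi$ is affine on $(0,1)$, and since it fixes $0$ and $1$, we have $\tilde g=g$. In the coordinates $y_n=g(Q_n)$, $n\leq N$, the two equations now define the same hyperplane section through the interior of the simplex. Hence $\tilde c$ is proportional to $c$.

Applying this to two values of $a$ and using \eqref{eq:ratios}, we also see that distinct parameters give distinct preferences.

\paragraph{Step 2: conditioning on $g$.}
By Lemma \ref{lem:contour} and Step 1, the RCC determines the joint distribution of
\[
\bigl(g,\ Z,\ g(a)A+(1-g(a))B\bigr)
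\]
for each $a\in(0,1)$. Let $S$ be a countable dense subset of $(0,1)$. Two rationalizing distributions have the same marginal of $(g,Z)$. For almost every $(g,Z)$, their conditional Laplace transforms $\E[e^{-sA-tB}\mid g,Z]$ agree at all the points
\[
(s,t)=r\bigl(g(a),1-g(a)\bigr),\qquad a\in S,\ r\in\mathbb Q_+.
\]
These points are dense in $\R_+^2$, because $g$ is a homeomorphism. Since $A,B>0$, the transforms are continuous on $\R^2_+$, so they agree everywhere on it. The conditional distributions of $(A,B)$ thus coincide. So do the joint distributions of $(g,Z,A,B)$, and hence those of $(u,\beta,g)$.\qed

\subsection{Proof of Proposition \ref{prop:three}}\label{app:three}
Write $\mu_a=g(a)A+(1-g(a))B$. By \eqref{eq:contour}, the indifference curve of $ax_2+(1-a)x_1$ is
\[
\mu_ag(Q_1)+g(Q_2)=\mu_a+g(a).
\]
It meets the edge $Q_1=Q_2$ at a point $(t_*,t_*)$ with $0<t_*<1$. Its slope there is $-\mu_a$, since $g'(t_*)>0$. So the curve determines $\mu=\mu_a$.

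Suppose that $\mu\neq1$ and that another regular $\tilde g$ gives the same curve. The function $\varphi(z)=\tilde g(g^{-1}(g(t_*)+z))-\tilde g(t_*)$ is analytic near zero and satisfies $\mu\varphi(z)+\varphi(-\mu z)=0$ for small $z\geq0$. As $\mu+(-\mu)^n\neq0$ for $n\geq2$, its Taylor series is linear. So $\tilde g$ is an affine function of $g$ near $t_*$, and by analyticity on all of $(0,1)$. Hence $\tilde g=g$.

The exceptional set is $E=\{A=B=1\}$. On $E$ we have $\mu_a=1$ for all $a$, and off $E$ this holds for at most one $a$. Therefore a preference outside $E$ determines its parameters. The same is true on $E$: if $g$ and $\tilde g$ give the same preference there, then $\tilde g\circ g^{-1}$ preserves midpoints and is the identity.

The events $\{\mu_a=1\}\setminus E$ are pairwise disjoint. So for all but countably many $a$ they are null under both random preferences. For such $a$, Lemma \ref{lem:contour} shows that the restrictions of the two measures to the complement of $E$ have the same image under $(g,\mu_a)$. Step 2 above, with $S$ chosen among these $a$, shows that the restrictions coincide.\qed

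\subsection{Proof of Theorem \ref{thm:criterion}}
A \emph{Nash} map is one that is real-analytic and semialgebraic. We use the following standard facts \citep{BCR1998,vdD1998}.
\begin{itemize}
\item Sets defined by first-order formulas from semialgebraic sets are semialgebraic. A semialgebraic equivalence relation has a semialgebraic choice of representatives.
\item Given finitely many semialgebraic sets and maps, there is a finite cylindrical decomposition into Nash cells such that the sets are unions of cells and the maps are Nash on each cell. An $e$-dimensional cell is mapped injectively onto an open subset of $\R^e$ by its free coordinates.
\item Semialgebraic maps do not raise dimension, and taking closures preserves it. The image of an open set under a Nash map has dimension equal to the maximal rank.
\item In a semialgebraic family of functions of one variable, the number of intervals of monotonicity is bounded.
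\end{itemize}
A \emph{band} over an open ball $B\subseteq\R^d$ is a set $\{(v,\theta):\theta\in B,\ \tau_-(\theta)<v<\tau_+(\theta)\}$, where $0\leq\tau_-<\tau_+\leq1$ are Nash functions, called its boundaries. We first prove one lemma for each direction of the theorem.

\begin{lem}\label{lem:turn}
Let $c(v,\theta)\in\R^{d-1}$ be real-analytic near $(v_0,\theta_0)\in\R\times\R^d$. Suppose that the kernel of $D_\theta c$ is spanned by an analytic vector field $\xi(v,\theta)$, and that $\xi$ and $\partial_v\xi$ are linearly independent at $(v_0,\theta_0)$. Then $\theta_0$ has a neighborhood $O$ with the following property. If $M$ is a finite signed measure on $O$ whose image under $c(v,\cdot)$ is zero for all $v$ near $v_0$, then $M=0$.
\end{lem}
\begin{proof}
We may assume that $(v_0,\theta_0)=0$ and $c(v,0)=0$. Some linear combination $t$ of the components of $c(0,\cdot)$ has $dt(\partial_v\xi)\neq0$ at the origin. Complete it to analytic coordinates $\theta=(t,y)$ centered at the origin. The $t$-component of $\xi$ vanishes when $v=0$, and so equals $v$ times a function that is nonzero at the origin. Dividing by that function, we may assume
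\[
\xi=v\,\partial_t+\xi',
\]
where $\xi'$ differentiates only in $y$. Number the coordinates so that $\xi y_1\neq0$ at the origin. Choose $r,\epsilon>0$ so that $c$ and $\xi$ are holomorphic and bounded on the complex domain $|v|<4r$, $|t|,|y_i|<\epsilon$, and $(c,y_1)$ has an invertible $\theta$-derivative there.

Let $W$ be the Banach algebra of series $\sum_{j\in\mathbb Z}a_jv^j$ with norm $\sum_j|a_j|r^j$. Let $\Pi_-$ be the projection onto the negative powers. For a holomorphic $W$-valued function $\Psi$ of $(t,y)$, set
\[
(T\Psi)(t,y)=-\int_0^t\Pi_-\bigl[v^{-1}\xi'\Psi\bigr](t',y)\,dt'.
\]
Let $f$ be a polynomial in $(t,y)$. Apply Cauchy's inequality $n$ times, each time reducing the radius in $y$ by $\epsilon/2n$. For $|y_i|<\epsilon/2$ this gives
\[
\|T^nf(t,y)\|\leq\frac{(Cn|t|)^n}{n!}\sup|f|\leq(3C|t|)^n\sup|f|,
\]
with $C$ independent of $f$ and $n$. So $\Psi=\sum_{n\geq1}T^nf$ converges on a polydisc $O'$ that does not depend on $f$. It contains only negative powers of $v$, and $\partial_t\Psi=-\Pi_-[v^{-1}\xi'(f+\Psi)]$.

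The function $\Phi=(f+\Psi)/v$ is holomorphic for $|v|>r$, and its coefficient of $v^{-1}$ is $f$. Moreover,
\[
\xi\Phi=\partial_tf+(1-\Pi_-)\bigl[v^{-1}\xi'(f+\Psi)\bigr]
\]
has no negative powers of $v$, and so extends holomorphically to $|v|<4r$.

By compactness, there is $\epsilon'>0$ such that for every $|v|\leq3r$ the functions $(c,y_1)$ are coordinates on a box $|c_i|,|y_1|<\epsilon'$ around the origin inside $O'$. Let $O$ be a real neighborhood of the origin contained in all the corresponding boxes of radius $\epsilon'/2$. In these coordinates $\xi=(\xi y_1)\partial_{y_1}$. Hence
\[
\Phi=\phi(v,c)+\int_0^{y_1}\frac{\xi\Phi}{\xi y_1}\,dy_1,
\]
where $\phi$ is the restriction of $\Phi$ to $y_1=0$. For fixed $\theta\in O$, the last term is holomorphic in $|v|<3r$. Integrating around a circle, we obtain
\begin{equation}\label{eq:rep}
f(\theta)=\frac1{2\pi i}\oint_{|v|=2r}\phi\bigl(v,c(v,\theta)\bigr)\,dv\qquad(\theta\in O).
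\end{equation}

For each multi-index $\alpha$, the function $v\mapsto\int c(v,\theta)^\alpha\,dM$ is holomorphic and vanishes on a real interval, so it vanishes identically. Expanding $\phi(v,\cdot)$ in a power series and using \eqref{eq:rep} gives $\int f\,dM=0$. Since $f$ was any polynomial, $M=0$.
\end{proof}

\begin{lem}\label{lem:ann}
Let $B\subseteq\R^d$ be an open ball. Suppose we are given finitely many smooth maps $z:B\to\R^{d-1}$, and finitely many bands over $B$, each with a bounded Nash map $c$ into some $\R^e$ with $e\leq d-2$. For each band put $\gamma(v,\theta)=(v,c(v,\theta))$ and
\[
A_\omega(\theta)=\int_{\tau_-(\theta)}^{\tau_+(\theta)}\omega(\gamma)\cdot\partial_v\gamma\,dv,\qquad\omega\in C^\infty(\R^{1+e},\R^{1+e}).
\]
Let $\mathcal F$ be the linear span of the constants, the functions $\phi\circ z$ with $\phi$ smooth, and the functions $A_\omega$. Then there is a nonzero $h\in C_c^\infty(B)$ with $\int fh\,d\theta=0$ for all $f\in\mathcal F$. It can be chosen so that the lengths $\int|\partial_v\gamma|\,dv$ are bounded on its support.
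\end{lem}
\begin{proof}
We may replace $B$ by any smaller ball inside it.

\emph{The ends of a band.} Write $v=\tau_-+s(\tau_+-\tau_-)$. Each component of $c$ is a root of a squarefree polynomial with coefficients in $\R[s,\theta]$. The product of its leading coefficient and its discriminant has the form $s^aD_0(s,\theta)$, with $D_0(0,\cdot)\not\equiv0$. Near a point of $B$ where $D_0(0,\theta)\neq0$, the complex roots form a finite unramified covering of the product of a punctured disc in $s$ and a polydisc in $\theta$. After a substitution $s=\sigma^j$, they are single-valued, with at most a pole at $\sigma=0$. For the root equal to our component, boundedness forces the polar coefficients to vanish at real $\theta$, and hence identically. This is Puiseux's theorem with parameters. The same argument applies at $s=1$.

Thus, after shrinking $B$, each half of the path $\gamma(\cdot,\theta)$ has a parameterization by a fixed closed interval that is jointly analytic with $\theta$, endpoints included. The lengths are locally bounded and $A_\omega$ is smooth. For fixed $\theta$, the functional $T_\alpha(\omega)=\partial^\alpha A_\omega(\theta)$ is a distribution of order at most $|\alpha|$.

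\emph{Counting dimensions.} We claim that, for $\theta$ in a dense set, the $T_\alpha$ with $|\alpha|\leq m$ span a space of dimension $O(m^{e+1})$, with a constant independent of $\theta$. The members of this space that are supported at the two endpoints of the path are combinations of derivatives of order at most $m$ at two points of $\R^{1+e}$. They contribute $O(m^{e+1})$. It remains to bound the dimension after restriction to those $\omega$ that vanish near the endpoints. For these we may differentiate under the integral sign:
\begin{equation}\label{eq:jet}
T_\alpha(\omega)=\sum_{i=0}^e\sum_{|\nu|\leq m}\int(\partial_c^\nu\omega_i)(\gamma)\,H_{\alpha,\nu,i}(v,\theta)\,dv.
\end{equation}
Each $H_{\alpha,\nu,i}$ is a sum of terms obtained from a component of $\partial_v\gamma$ by at most $m$ operations. Each operation is a derivative in $\theta$ or a multiplication by some $\partial_{\theta_l}c_j$.

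The field generated over $\R(v,\theta)$ by the components of $c$ is a finite extension, and is closed under differentiation. Take a basis $b_1=1,b_2,\dots,b_n$ of monomials in these components. For a nonzero polynomial $D(v,\theta)$ and an integer $\kappa\geq\deg_vD$, let
\[
E_s=\Bigl\{D^{-s}\sum_iR_ib_i:\ R_i\in\R[v,\theta],\ \deg_vR_i\leq\kappa s\Bigr\}.
\]
Choose $D$ and $\kappa$ so that $E_1$ contains all $b_ib_j$ and all first derivatives of the $b_i$ and of the components of $c$. Then
\[
E_s\subseteq E_{s+1},\qquad\partial_{\theta_l}E_s\subseteq E_{s+1},\qquad E_1E_s\subseteq E_{s+2}.
\]
Hence $H_{\alpha,\nu,i}\in E_{2m+1}$. At any $\theta$ with $D(\cdot,\theta)\not\equiv0$, these functions of $v$ lie in a space of dimension at most $n(\kappa(2m+1)+1)$. There are $O(m^e)$ pairs $(\nu,i)$ in \eqref{eq:jet}, and the claim follows.

\emph{The operator.} Let $n_m(\theta)$ be the dimension of $\{(\partial^\alpha f(\theta))_{|\alpha|\leq m}:f\in\mathcal F\}$. Each map $z$ contributes at most $\binom{m+d-1}{d-1}$, by the chain rule. Since $e+1\leq d-1$, we get $n_m(\theta)\leq Cm^{d-1}$ on a dense set. By lower semicontinuity, the bound holds everywhere. Fix $m$ with $Cm^{d-1}<\binom{m+d}{d}$.

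Near a point where $n_m$ is maximal, these spaces have a smoothly varying basis. So there is a smooth nonvanishing vector $(a_\alpha(\theta))_{|\alpha|\leq m}$ orthogonal to them. The nonzero operator $\mathcal P=\sum_\alpha a_\alpha\partial^\alpha$ annihilates $\mathcal F$ on a small ball. Its formal adjoint $\mathcal P^*$ is also nonzero. Take $h=\mathcal P^*\Psi\neq0$, with $\Psi$ smooth and compactly supported in that ball. Then $\int fh=\int(\mathcal Pf)\Psi=0$ for all $f\in\mathcal F$.
\end{proof}

We now prove the theorem. It is enough to show that every ball in $\Theta$ contains a ball $B$ at all of whose points the conclusions hold. We shrink $B$ finitely many times without renaming it.

\paragraph{Step 1: coordinates for contour sets.}
We claim that there are Nash functions $0=\tau_0<\cdots<\tau_n=1$ on $B$ such that each band between consecutive ones carries a bounded Nash map $c$ into some $\R^e$, with $D_\theta c$ of rank $e$, and
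\begin{equation}\label{eq:code}
L(v,\theta)=L(v',\theta')\iff\bigl(v,c(v,\theta)\bigr)=\bigl(v',c(v',\theta')\bigr)
\end{equation}
for any two points of that band.

The set $L(v,\theta)$ determines $v$, by the normalization. Choose a semialgebraic representative $r(v,\theta)\in F(v,\theta)$ that depends only on $L(v,\theta)$. Decompose $(0,1)\times\Theta$ so that on each open cell $r$ is Nash and $D_\theta r$ has constant rank, say $e$. The image under $(v,r)$ of this cell, or of any open semialgebraic subset of it, has dimension $1+e$. Decompose the image into cells, with $v$ as the first coordinate. Refine the first decomposition so that each open cell maps into one image cell. That image cell has dimension $1+e$, and $v$ is one of its free coordinates. Let $c$ consist of the other $e$ free coordinates, each composed with $s\mapsto s/\sqrt{1+s^2}$. Then \eqref{eq:code} holds, and $D_\theta c$ has rank $e$ outside a set of lower dimension. A last refinement, cylindrical over $\Theta$, proves the claim.

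On such a band, $k(v,\theta)=d-e$. The map $\gamma=(v,c)$ is a submersion. So $L$ is a continuous injective function of $\gamma$, and $\gamma$ is a Borel function of $L$.

On a band with $k=1$, let the analytic field $\xi$ span the kernel of $D_\theta c$. Call the band \emph{turning} if $\xi$ and $\partial_v\xi$ are independent somewhere, and \emph{fixed} otherwise. On a fixed band the kernel does not depend on $v$, so we take $\xi$ to be an analytic field on $B$. Then $L(v,\cdot)$ is constant along its integral curves for as long as they stay in the band.

Shrink $B$ so that, for each boundary $\tau$ of each fixed band, $\xi\tau$ vanishes either everywhere or nowhere. In the second case we say that the band \emph{crosses} $\tau$. Arrange also that the fields of two adjacent fixed bands are either everywhere parallel or everywhere independent.

\paragraph{Step 2: boundaries of fixed bands.}
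For a boundary $\tau$ of a fixed band, let $\Lambda(\theta)=L(\tau(\theta),\theta)$. If the band does not cross $\tau$, then $\Lambda$ is constant along $\xi$, by continuity of $L$. We claim that if the band crosses $\tau$, then after shrinking $B$:
\begin{enumerate}
\item[(i)] $\Lambda$ is injective;
\item[(ii)] the band on the other side of $\tau$ has $k\leq1$, and if it is fixed, it also crosses $\tau$.
\end{enumerate}
There is a band on the other side because $\tau$ is not constant.

For (i), write $e^{s\xi}$ for the flow of $\xi$. For a small $s$ of the appropriate sign, $(\tau(\theta),e^{s\xi}\theta)$ lies in the band, and by continuity $\Lambda(\theta)=L(\tau(\theta),e^{s\xi}\theta)$. By \eqref{eq:code}, it suffices to show that $\theta\mapsto\gamma(\tau(\theta),e^{s\xi}\theta)$ has an injective derivative. A vector in its kernel is annihilated by $d\tau$. Its image under the flow is therefore parallel to $\xi$, and so is the vector itself. As $\xi\tau\neq0$, it is zero.

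For (ii), consider the continuous semialgebraic functions $\dist(q,\Lambda(\theta))$, $q\in\Delta$. Choose as many of them as possible with independent differentials on some open set. Suppose there are fewer than $d$, and complete them to Nash coordinates on a box. Every other such function has zero derivative in an added coordinate, outside a set of lower dimension. It is thus constant on almost every line in that direction, and by continuity on every such line. This contradicts (i).

So there are $q^1,\dots,q^d$ for which the image of $\theta\mapsto(\dist(q^i,\Lambda(\theta)))_i$ has dimension $d$. This image lies in the closure of the image of the neighboring band under $(\dist(q^i,L(v,\theta)))_i$. The latter map factors semialgebraically through that band's $\gamma$. Hence $d\leq1+e$ for that band, which means $k\leq1$. The last assertion of (ii) follows from (i), since otherwise $\Lambda$ would be constant along curves.

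\paragraph{Step 3: the identified cases.}
Let $M$ be the difference of two distributions that rationalize the same RCC. By Lemma \ref{lem:contour} applied to $\ell_v$, the image of $M$ under $L(v,\cdot)$ is zero for every $v$. In each of the following three cases, we show that local identification and the one-parameter condition both hold throughout a ball.

\emph{Case 1: some band has $k=0$.} For levels in this band, $c(v,\cdot)$ is locally injective. So $M=0$ if $M$ is concentrated near a point. The condition holds for any interval $J$ inside the band.

\emph{Case 2: some band is turning.} Shrink $B$ so that for some $v_0$ the set $\{v_0\}\times B$ lies in the band, with $\xi$ and $\partial_v\xi$ independent on it. Lemma \ref{lem:turn} gives local identification. A small interval $J$ around $v_0$ satisfies (a). It satisfies (b) because the curves $F(v,\theta)$ and $F(v_0,\theta)$ have different tangents at $\theta$ when $v\neq v_0$ is close to $v_0$.

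\emph{Case 3: two adjacent fixed bands have independent fields, and both cross their common boundary $\tau$.} Let $\xi$ belong to the lower band and $\zeta$ to the upper one, scaled so that $\xi\tau=\zeta\tau=1$. Fix $\theta_0\in B$. For $(v,\theta)$ near $(\tau(\theta_0),\theta_0)$, define
\[
\eta(v,\theta)=\begin{cases}e^{(v-\tau(\theta))\xi}\,\theta&\text{if }v\leq\tau(\theta),\\ e^{(v-\tau(\theta))\zeta}\,\theta&\text{if }v\geq\tau(\theta).\end{cases}
\]
Then $L(v,\theta)=\Lambda(\eta(v,\theta))$. By (i), $\eta(v,\theta)$ is a Borel function of $L(v,\theta)$.

Take a flow box around $\theta_0$ for the nonvanishing field $\xi-\zeta$. Choose a neighborhood $O$ of $\theta_0$ and levels $v_\pm$ such that $v_-<\tau<v_+$ on $O$ and $\eta$ maps $[v_-,v_+]\times O$ into a compact part of the box. Given a smooth $f$, solve $(\xi-\zeta)f_1=-\zeta f$ in the box, and put $f_2=f-f_1$. Then $\xi f_1=-\zeta f_2$; call this function $\phi$. Integrating along the two halves of $\eta(\cdot,\theta)$ gives
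\[
f(\theta)=f_1(\eta(v_-,\theta))+\int_{v_-}^{v_+}\phi(\eta(v,\theta))\,dv+f_2(\eta(v_+,\theta)).
\]
If $M$ is concentrated on $O$, each term on the right has $M$-integral zero. Hence $M=0$.

For the condition, take a small interval $J$ around $\tau(\theta_0)$. At levels other than $\tau(\theta_0)$ we have $k=1$. At $v=\tau(\theta_0)$, a nearby point $\theta\in F(v,\theta_0)$ has $\eta(v,\theta)=\theta_0$. It thus lies on the integral curve of $\xi$ or of $\zeta$ through $\theta_0$. This gives (a). Levels on opposite sides of $\tau(\theta_0)$ give curves with different tangents, and hence (b).

\paragraph{Step 4: in the remaining case the condition fails.}
Suppose that none of Cases 1--3 holds. Then every band is fixed or has $k\geq2$. Define a \emph{block} to be a maximal run of consecutive fixed bands with parallel fields. By Step 2 and the exclusion of Case 3, the two outer boundaries of a block are not crossed. They are therefore constant along its integral curves.

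For $v$ between these boundaries, $L(v,\cdot)$ is also constant along each integral curve. Indeed, it is continuous, and locally constant inside the bands. A crossed inner boundary equals $v$ at no more than one point of the curve. An uncrossed inner boundary is constant on the curve, so it affects one value of $v$, which is covered by continuity in $v$. After shrinking $B$ into a flow box, we thus have a smooth map $z:B\to\R^{d-1}$ such that the outer boundaries of the block, and all contour sets between them, depend on $\theta$ only through $z(\theta)$.

Let $J$ satisfy (a) at $\theta\in B$. Then $J$ meets no band with $k\geq2$. Nor can it contain a boundary level $\tau(\theta)$ between two blocks. For in that case $\tau$ and $\Lambda$ are constant along two independent fields $\xi$ and $\zeta$, so $F(\tau(\theta),\theta)$ contains the surface $(s,t)\mapsto e^{s\xi}e^{t\zeta}\theta$. Hence $J$ lies within one block. But then $\bigcap_{v\in J}F(v,\theta)$ contains an integral curve through $\theta$, and (b) fails.

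\paragraph{Step 5: in the remaining case identification fails.}
Take any ball inside $B$. Apply Lemma \ref{lem:ann} on it to the maps $z$ of the blocks and to the bands with $k\geq2$, and let $h$ be the resulting function. Then $\int h=0$, and the image of $h\,d\theta$ under each $z$ is zero. For each band with $k\geq2$, the image under $\gamma$ of the finite vector measure $(\partial_v\gamma)\,h\,dv\,d\theta$ is zero. By truncation and dominated convergence,
\begin{equation}\label{eq:flow}
\iint\omega(\gamma)\cdot\partial_v\gamma\ h\,dv\,d\theta=0
\end{equation}
for every Borel $\omega$ for which the integrand is integrable over the band.

Fix $p\in\Delta$. Let $\Phi:\mathcal K\to\R$ be a polynomial in finitely many functions $\dist(q,\cdot)$, and put $G(v,\theta)=\Phi(L(v,\theta))$. This function is bounded, continuous and semialgebraic. So $G(\cdot,\theta)$ is absolutely continuous, with variation bounded uniformly in $\theta$. Since $v<V(p|\theta)$ exactly when $p\notin L(v,\theta)$, the contour set $L_p(\theta)=L(V(p|\theta),\theta)$ satisfies
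\[
\Phi(L_p(\theta))=\Phi(\{x_0\})+\int_0^1\mathbf 1\{p\notin L(v,\theta)\}\,\partial_vG(v,\theta)\,dv.
\]

Split the integral into blocks and bands with $k\geq2$. A block contributes a bounded Borel function of $z(\theta)$, which integrates to zero against $h$. On a band, $G=\hat G\circ\gamma$ with $\hat G$ semialgebraic, and the indicator equals $\chi\circ\gamma$ with $\chi$ Borel. The function $\hat G$ is differentiable outside a null set, whose preimage under the submersion $\gamma$ is null. So the integrand equals $\omega(\gamma)\cdot\partial_v\gamma$ almost everywhere, with $\omega=\chi\nabla\hat G$, and \eqref{eq:flow} applies. We conclude that
\[
\int\Phi(L_p(\theta))\,h(\theta)\,d\theta=0.
\]

By the Stone--Weierstrass theorem, the functions $\Phi$ are dense in $C(\mathcal K)$. Hence the image of $h\,d\theta$ under $L_p$ is zero, for every $p$. The positive and negative parts of $h$, normalized, are continuous densities of mutually singular distributions. By Lemma \ref{lem:contour}, they rationalize the same RCC. As the ball inside $B$ was arbitrary, this happens in every neighborhood of every point of $B$.\qed

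\end{document}
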